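\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{claim}{Claim}
\newtheorem{problem}{Problem}
\newtheorem{case}{Case}
\newtheorem{subcase}{Case}[case]
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\tr}[1]{\langle #1\rangle}

\begin{document}

\title{\bf\Large Families of heavy subgraphs for Hamiltonicity of 2-connected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two nonadjacent vertices of an $n$-vertex graph form a heavy pair if their degrees add up to at least $n$. The graph is $\mathcal H$-heavy if each induced copy of a member of $\mathcal H$ contains a heavy pair. Li, Ryj\'a\v{c}ek, Wang and Zhang found all pairs $\mathcal H$ of connected graphs for which every 2-connected $\mathcal H$-heavy graph is Hamiltonian. We find all such triples of connected graphs, and all such families, of any size, of connected $K_4$-free graphs. Both results come from an explicit description of the induced subgraphs without heavy pairs that are unavoidable in 2-connected non-Hamiltonian claw-heavy graphs.
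\end{abstract}

\section{Introduction}

Undefined terms are as in \cite{BM}. All graphs are finite and, with one exception noted below, simple. The line graph of $F$ is denoted by $L(F)$.

Let $G$ be a graph of order $n$. A \emph{heavy pair} of $G$ consists of two nonadjacent vertices $p,q$ with $d(p)+d(q)\ge n$. An induced subgraph containing no heavy pair of $G$ is \emph{light}. For a family $\mathcal H$, the graph $G$ is \emph{$\mathcal H$-heavy} if no light induced subgraph of $G$ is isomorphic to a member of $\mathcal H$. (Later papers write $\mathcal H$-$o$-heavy.) The \emph{claw} is $K_{1,3}$, and \emph{claw-heavy} means $\{K_{1,3}\}$-heavy.

Let $N_{i,j,k}$ be a triangle with disjoint paths of lengths $i,j,k$ attached to its vertices. Put $N=N_{1,1,1}$, $W=N_{0,1,2}$, $D=N_{0,2,2}$ and $Z_3=N_{0,0,3}$. The \emph{hourglass} consists of two triangles with one common vertex. Adding a pendant edge at both vertices of degree 2 in one of its triangles gives $H_{1,1}$.

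Bedrossian's list of forbidden pairs \cite{Bed} has the following counterpart for heavy subgraphs.

\begin{theorem}[Li, Ryj\'a\v{c}ek, Wang and Zhang \cite{LRWZ}]\label{pairs}
Let $X,Y\ne P_3$ be connected graphs of order at least 3. Every 2-connected $\{X,Y\}$-heavy graph is Hamiltonian if and only if one of $X,Y$ is the claw and the other is an induced subgraph of $N$ or $W$.
\end{theorem}

It was deduced from a result on two particular triples.

\begin{theorem}[\cite{LRWZ}]\label{two}
Every 2-connected graph that is $\{K_{1,3},N_{1,1,2},D\}$-heavy or $\{K_{1,3},N_{1,1,2},H_{1,1}\}$-heavy is Hamiltonian.
\end{theorem}

Subsequent work on claw-heavy graphs has imposed other degree conditions on the second graph of a pair \cite{LN,LNZ,NZ,NZL}, and has described the closures of the graphs in Theorem~\ref{pairs} \cite{SBZL}. For forbidden subgraphs much more is known. Brousek \cite{Br2} listed all triples containing the claw, and Theorem~\ref{brousek} below decides every family containing the claw.

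A \emph{link of type $k$}, where $k\ge3$, is a path of length $k$. A \emph{link of type $T$} is a path of length 2 with a pendant edge at its middle vertex. The ends and the length of a link are those of the path. Let $\Theta(c_1,c_2,c_3)$ consist of three links, of types $c_1,c_2,c_3$, that share only their ends $a$ and $b$. Its line graph is 2-connected and non-Hamiltonian.

\begin{theorem}[Brousek \cite{Br1}]\label{brousek}
Every 2-connected non-Hamiltonian claw-free graph has an induced subgraph of the form $L(\Theta(c_1,c_2,c_3))$.
\end{theorem}

As far as we know, the corresponding question for heavy subgraphs has been open even for triples.

\begin{problem}\label{prob}
For which families $\mathcal H$ of connected graphs is every 2-connected $\mathcal H$-heavy graph Hamiltonian?
\end{problem}

To state our answer we use the following rooted trees, called \emph{arms}.
\begin{itemize}
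\item The arm $k$ is a path of length $k$ rooted at one end.
\item The arm $F_k$ is the arm $k$ with two pendant edges added at its other end.
\item The arm $T_j$, $j\ge0$, is an edge from the root to a vertex at which a pendant edge and a path of length $j$ are attached. Thus $T_0=2$ and $T_1=F_1$.
\item The arm $T_F$ is $T_1$ with two pendant edges added at a leaf other than the root.
\end{itemize}
Identifying the roots of three arms gives a tree $\tr{S_1,S_2,S_3}$. For example, the line graphs of $\tr{i+1,j+1,k+1}$, $\tr{T_1,1,1}$ and $\tr{T_1,2,2}$ are $N_{i,j,k}$, the hourglass and $H_{1,1}$. We also need four kinds of graphs with cycles.
\begin{itemize}
\item $C(c,c';S)$ consists of two links of types $c,c'$ from $a$ to $b$ and an arm $S$ rooted at $a$.
\item $C^+(c,c')$ is $C(c,c';2)$ with a pendant edge added at $b$.
\item $C^=(k,\ell)$ is $C(k,\ell+1;2)$ with the edge of the second link at $b$ doubled. This is our only multigraph. The two parallel edges are adjacent in its line graph.
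\item $U(S)$ is a 5-cycle with an arm $S$ rooted at a vertex $a$ and a pendant edge at each of the two neighbors of $a$ on the cycle.
\end{itemize}
An \emph{obstruction} is any of the sets in Table~\ref{obs}. In O2 and O3 the types $c,c'$ are arbitrary.

\begin{table}[ht]
\centering
\begin{tabular}{ll@{\qquad}ll}
\hline
O1 & $\{\Theta(c_1,c_2,c_3)\}$, $c_i\in\{T,3\}$ & O10 & $\{\tr{F_2,T_2,T_1}\}$\\
O2 & $\{C^+(c,c')\}$ & O11 & $\{C(c,4;3)\}$, $c\in\{T,3\}$\\
O3 & $\{C(c,c';T_1)\}$ & O12 & $\{U(F_2)\}$\\
O4 & $\{C^=(k,\ell),\tr{T_1,1,1}\}$, $k,\ell\ge4$ & O13 & $\{\tr{4,T_1,T_1},\tr{3,T_2,T_1}\}$\\
O5 & $\{\tr{T_F,2,2}\}$ & O14 & $\{\tr{T_2,3,3},\tr{2,5,3}\}$\\
O6 & $\{\tr{F_3,2,2}\}$ & O15 & $\{\tr{4,T_1,T_1},\tr{2,T_3,T_1}\}$\\
O7 & $\{\tr{4,3,3}\}$ & O16 & $\{\tr{3,T_2,T_1},\tr{5,2,2}\}$\\
O8 & $\{\tr{T_2,T_1,T_1}\}$ & O17 & $\{U(3),\tr{4,T_1,T_1}\}$\\
O9 & $\{\tr{T_1,4,3}\}$ & O18 & $\{U(3),\tr{5,2,2}\}$\\
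\hline
\end{tabular}
\caption{The obstructions.}\label{obs}
\end{table}

A connected $\{P_3\}$-heavy graph of order at least 3 that is 2-connected is Hamiltonian \cite{LRWZ}, so we exclude $P_3$ as usual.

\begin{theorem}\label{families}
Let $\mathcal H$ be a family of connected $K_4$-free graphs of order at least 3 with $P_3\notin\mathcal H$. Every 2-connected $\mathcal H$-heavy graph is Hamiltonian if and only if
\begin{itemize}
\item[$(i)$] $K_{1,3}\in\mathcal H$, and
\item[$(ii)$] each obstruction has a member $F$ such that some graph of $\mathcal H$ is an induced subgraph of $L(F)$.
\end{itemize}
If $(i)$ holds and $(ii)$ fails, there are counterexamples of arbitrarily large order.
\end{theorem}

For triples no hypothesis on $K_4$ is needed, and the answer is short. Put
\[
E=L(C(T,T;2)),\qquad J_1=L(\tr{T_2,2,2}),\qquad J_2=L(\tr{T_2,T_1,1}).
\]
Thus $E$ is $L(\Theta(T,T,T))$ minus a vertex of degree 4, and $J_1$ is the hourglass with pendant edges at three of its vertices of degree 2. The graph $J_2$ is a chain of three triangles with a pendant edge at a vertex of degree 2 in an end triangle.

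\begin{theorem}\label{triples}
Let $\mathcal H$ consist of three connected graphs of order at least 3 with $P_3\notin\mathcal H$. Every 2-connected $\mathcal H$-heavy graph is Hamiltonian if and only if $\mathcal H=\{K_{1,3},X,Y\}$, where either $X$ is an induced subgraph of $N$ or $W$, or $X$ and $Y$ are induced subgraphs of the first and second graph, respectively, of one of the pairs
\[
(E,N_{1,1,2}),\quad (E,Z_3),\quad (H_{1,1},N_{0,1,3}),\quad (P_6,J_1),\quad (P_6,J_2).
\]
\end{theorem}

This contains Theorem~\ref{pairs}. Since $D$ and $H_{1,1}$ are proper induced subgraphs of $E$, the first pair alone strengthens both parts of Theorem~\ref{two}.

We obtain Theorems~\ref{families} and \ref{triples} from two structural results. Say that $G$ \emph{displays} $F$ if $L(F)$ is isomorphic to a light induced subgraph of $G$. Then $G$ also displays every subgraph of $F$.

\begin{theorem}\label{structure}
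Every 2-connected non-Hamiltonian claw-heavy graph displays all members of some obstruction.
\end{theorem}

\begin{theorem}\label{models}
For each obstruction $\mathcal O$ there are arbitrarily large 2-connected non-Hamiltonian claw-heavy graphs in which every connected $K_4$-free light induced subgraph is an induced subgraph of $L(F)$ for some $F\in\mathcal O$.
\end{theorem}

By Theorem~\ref{structure}, conditions $(i)$ and $(ii)$ are sufficient for every family whatsoever. They need not be necessary when members of $\mathcal H$ contain $K_4$ (Proposition~\ref{kfour}). For such families with more than three members we leave Problem~\ref{prob} open.

The approach through \v{C}ada's closure \cite{Cada}, its regions and Theorem~\ref{brousek} is due to Ning, Zhang and Li \cite{NZL}. We complete only the regions that contain heavy pairs, of which there are at most two, and then compare the sizes of certain independent neighborhoods inside them. The graphs for Theorem~\ref{models} develop examples from \cite{LNZ,LRWZ}.

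\section{Some preliminaries}

Throughout this section $G$ is a claw-heavy graph of order $n$. Degrees, adjacency and heavy pairs refer to $G$ unless we say otherwise.

\begin{theorem}[\v{C}ada \cite{Cada}; see also \cite{NZL}]
The graph $G$ has a spanning supergraph $\cl(G)$, its closure, which is the line graph of a triangle-free graph, has no heavy pair of its own, and is Hamiltonian if and only if $G$ is.
\end{theorem}

The maximal cliques of $\cl(G)$, viewed as vertex sets, are the \emph{regions} of $G$. A vertex lies in one region or in two, and is called an \emph{interior} or a \emph{frontier} vertex accordingly. The theorem has three consequences that we use freely.
\begin{itemize}
\item Two regions share at most one vertex.
\item A vertex outside a region has at most one $\cl(G)$-neighbor in it.
\item Two vertices with degree sum at least $n$ lie in a common region.
\end{itemize}
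When a region $Q$ is under discussion, $I$ denotes its set of interior vertices, and $A(v)=N(v)\cap I$ for $v\in Q$.

\begin{lemma}[Ning, Zhang and Li {\cite[Lemma 2]{NZL}}]\label{region}
For each region $Q$, the graph $G[Q]$ is connected and has no cut vertex. Any two vertices of $Q$ are joined by an induced path of $G$ whose inner vertices lie in $I$. If $I\neq\emptyset$, then $A(x)\ne\emptyset$ for every frontier vertex $x\in Q$.
\end{lemma}

The next lemma is a small refinement of arguments in \cite{NZL}.

\begin{lemma}\label{count}
Let $p,q$ be distinct vertices of a region $Q$.
\begin{itemize}
\item[$(i)$] If $p,q$ are nonadjacent and have a common neighbor that is a frontier vertex of $Q$, then they form a heavy pair.
\item[$(ii)$] Let $s$ be the number of vertices outside $Q$ with no neighbor in $Q$. Let $t=|\{p,q\}\setminus I|$ if $p,q$ are nonadjacent, and $t=0$ otherwise. Then
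\[
d(p)+d(q)\le n-|I|+|A(p)|+|A(q)|-s-t.
\]
\item[$(iii)$] If $\{p,q\}$ is a heavy pair, then $|A(p)|+|A(q)|\ge |I|+|\{p,q\}\setminus I|$ and $|A(p)\cap A(q)|\ge2$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma~\ref{region}, each frontier vertex $x\in Q$ has a neighbor $y\notin Q$. If $x$ is the common neighbor in $(i)$, then $y$ shares no region with $p$ or $q$. So $\{x,y,p,q\}$ induces a claw whose only possible heavy pair is $\{p,q\}$.

For $(ii)$, consider the sets $V_x=\{x\}\cup(N(x)\setminus Q)$ for $x\in Q\setminus I$. They are disjoint, each has at least two elements, and together they have $n-|I|-s$ elements. If $x\notin\{p,q\}$, then $V_x$ contributes at most $2\le|V_x|$ to $d(p)+d(q)$. If $x\in\{p,q\}$, it contributes $|V_x|$ or $|V_x|-1$, according as $p,q$ are adjacent or not. Summing gives $(ii)$.

The first inequality of $(iii)$ follows from $(ii)$. The second follows from the first, because $A(p)$ and $A(q)$ are subsets of $I\setminus\{p,q\}$.
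\end{proof}

Call a region \emph{heavy} if it contains a heavy pair. Then $|I|\ge2$ by Lemma~\ref{count}$(iii)$. A frontier vertex $x$ of a heavy region is \emph{thin} in that region if $A(x)$ is independent, and \emph{thick} otherwise.

\begin{lemma}\label{thin}
Let $x,x'$ be distinct thin vertices of a heavy region.
\begin{itemize}
\item[$(i)$] $\{x,x'\}$ is not a heavy pair.
\item[$(ii)$] If $w\in A(x)$ and $\{w,x'\}$ is a heavy pair, then $|A(x')|>|A(x)|$.
\item[$(iii)$] If $x,x'$ are adjacent, then $A(x)\cap A(x')\ne\emptyset$.
\end{itemize}
\end{lemma}

\begin{proof}
Each $w\in A(x)$ satisfies $|A(w)|\le|I|-|A(x)|$. With Lemma~\ref{count}$(iii)$ this gives $(ii)$.

If $|A(x)|\ge2$, then two vertices of $A(x)$ form a heavy pair by Lemma~\ref{count}$(i)$, so $2(|I|-|A(x)|)\ge|I|$. Hence $|A(x)|\le|I|/2$, which is also true when $|A(x)|=1$. The same bound holds for $x'$, and Lemma~\ref{count}$(iii)$ gives $(i)$.

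For $(iii)$, assume $|A(x)|\ge|A(x')|$ and take $w\in A(x)$. By $(ii)$, $\{w,x'\}$ is not a heavy pair. So $w$ is adjacent to $x'$ by Lemma~\ref{count}$(i)$.
\end{proof}

The first assertion of the next lemma is close to a lemma of \cite{SBZL} on pairs with large degree sum in the closure.

\begin{lemma}\label{tworegions}
There are at most two heavy regions. If there are two, they have a common vertex $u$ and can be named $R,R'$ so that
\begin{itemize}
\item[$(i)$] every heavy pair in $R'$ contains $u$;
\item[$(ii)$] every frontier vertex of $R'$ is thick in $R'$;
\item[$(iii)$] $u$ is thick in $R$.
\end{itemize}
\end{lemma}

\begin{proof}
Take any nonempty collection of heavy pairs, and let $u$ have the largest degree among their vertices. If $\{p,q\}$ is in the collection, then $d(u)+d(p)\ge n$ and $d(u)+d(q)\ge n$. Hence $u$ lies in the region containing $p$ and $q$. Taking all heavy pairs, we see that there are at most two heavy regions. If there are two and each had a heavy pair avoiding their common vertex $u$, these two pairs would yield a second common vertex. This proves $(i)$.

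Write $A$ and $A'$ for interior neighborhoods in $R$ and $R'$, and fix a heavy pair $\{u,y\}\subset R'$. Then $|A'(u)|\ge2$. By $(i)$ and Lemma~\ref{count}$(i)$, the set $(N(x)\cap R')\setminus\{u\}$ is a clique for every frontier vertex $x$ of $R'$, including $u$. So for $(ii)$ it is enough to exclude $A'(x)=\{w\}$ with $x\neq u$.

Suppose this happens. Let $V_0$ be the component containing $x$ in the graph induced by the frontier vertices of $R'$ other than $u$. Adjacent vertices of $V_0$ have the same interior neighbors, so $A'(z)=\{w\}$ for all $z\in V_0$. No $z\in V_0$ is adjacent to $u$, since that would give $A'(u)\subset A'(z)$. Thus $w$ separates $V_0$ from $u$ in $G[R']$, contrary to Lemma~\ref{region}.

For $(iii)$, let $I$ be the interior of $R$, and consider any heavy pair $\{p,q\}\subset R\setminus\{u\}$. The vertices $p,y$ share no region, so $d(p)+d(y)<n\le d(u)+d(y)$. Therefore $d(u)+d(q)\ge n+1$. As $y$ has no neighbor in $R$, Lemma~\ref{count}$(ii)$ gives
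\begin{equation}\label{eq}
|A(u)|+|A(q)|\ge|I|+2.
\end{equation}
The region $R$ has a heavy pair. Lemma~\ref{count}$(iii)$ if this pair contains $u$, and (\ref{eq}) otherwise, shows that $|A(u)|\ge2$. If $u$ were thin in $R$, two vertices $p,q\in A(u)$ would form a heavy pair with $|A(q)|\le|I|-|A(u)|$, contrary to (\ref{eq}).
\end{proof}

Our last lemma is a standard argument; compare \cite{SBZL}.

\begin{lemma}\label{net}
Let $x_1,x_2,x_3$ be distinct frontier vertices of a region such that $I\cup\{x_1,x_2,x_3\}$ contains no heavy pair. Then this set contains an induced subgraph consisting of a triangle and three disjoint paths, possibly trivial, from its vertices to $x_1,x_2,x_3$.
\end{lemma}

\begin{proof}
The set induces a connected claw-free graph. In this graph the neighborhood of each $x_i$ is a clique, by Lemma~\ref{count}$(i)$. Take an induced $(x_1,x_2)$-path $\Pi$ with inner vertices in $I$. In the same graph take a shortest path from $x_3$ to $\Pi$, and let $y$ be its last vertex outside $\Pi$.

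If $y$ had exactly one neighbor on $\Pi$, that neighbor would be the center of a claw or an $x_i$ with two nonadjacent neighbors. If $y$ had two nonadjacent neighbors on $\Pi$, the same would be true of $y$. So $y$ has exactly two neighbors on $\Pi$, and they are consecutive.
\end{proof}

\section{Proof of Theorem \ref{structure}}

Let $G$ be a 2-connected non-Hamiltonian claw-heavy graph. An obstruction \emph{occurs} if $G$ displays all its members. If $G$ displays some $\Theta(c_1,c_2,c_3)$, then O1 or O2 occurs, because for $c_1\ge4$ this graph contains $C^+(c_2,c_3)$. By Theorem~\ref{brousek} we may therefore assume that $G$ has a heavy pair.

Let $R,R',u$ be as in Lemma~\ref{tworegions}. If there is only one heavy region, call it $R$ and disregard $R'$ and $u$. The symbols $I$ and $A$ refer to $R$. Let $G^*$ be obtained from $G$ by turning each heavy region into a clique. Since $G\subset G^*\subset\cl(G)$, the graph $G^*$ is 2-connected and non-Hamiltonian.

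\begin{claim}
$G^*$ is claw-free.
\end{claim}

\begin{proof}
The center of a claw of $G^*$ lies in a region $Q$ together with two of its leaves. This region is not heavy, so $G^*[Q]=G[Q]$. By Lemma~\ref{count}$(i)$ the center is an interior vertex. Then the whole claw lies in $Q$ and is a light claw of $G$, a contradiction.
\end{proof}

By Theorem~\ref{brousek}, $G^*$ has an induced subgraph $P=L(\Theta)$ with $\Theta=\Theta(c_1,c_2,c_3)$. We identify the vertices of $P$ with the edges of $\Theta$. If a heavy region $Q$ contains at least two vertices of $P$, then $Q\cap V(P)$ is a maximal clique of $P$. It therefore consists of all edges at one vertex of $\Theta$, and we say that $Q$ is \emph{located} at this vertex. The non-pendant edges there are the \emph{terminals} of $Q$. They are frontier vertices, since they have neighbors in $P$ outside $Q$.

\begin{claim}\label{AB}
We can choose $P$ and $\Theta$ so that one of the following holds.
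\begin{itemize}
\item[(A)] $P$ is an induced subgraph of the graph obtained from $G$ by turning only $R$ into a clique, and all heavy pairs in $V(P)$ lie in $R$.
\item[(B)] $u$ is an edge of $\Theta$, and $R,R'$ are located at its two ends.
\end{itemize}
\end{claim}

\begin{proof}
If a heavy region is located at the middle vertex of a link of type $T$, replace the pendant edge there by an interior vertex of that region. After this $u$ is not a pendant edge of $\Theta$. Hence if $u\in V(P)$, it lies in two maximal cliques of $P$, one in $R$ and one in $R'$, and (B) holds.

Assume $u\notin V(P)$. If $R'$ is not located on $\Theta$, then (A) holds. So let $R'$ be located at $\rho'$. Its terminals and its interior vertices together contain no heavy pair. Also, $R$ is not located at a neighbor of $\rho'$, since $R\cap R'=\{u\}$.

Suppose $R'$ has two terminals, and join them by an induced path through the interior of $R'$. If this path has length at least 2, use it in place of $P[R'\cap V(P)]$. The link through $\rho'$ becomes a path of length at least 3. If the terminals are adjacent, an interior neighbor of one is adjacent to the other by Lemma~\ref{count}$(i)$, and can serve as the pendant edge at $\rho'$ if one is needed.

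If $R'$ has three terminals, replace their triangle by the subgraph of Lemma~\ref{net}. This may lengthen some links. We delete the pendant edge of any link of type $T$ that is lengthened. In all cases we obtain (A).
\end{proof}

If $R$ is not located on $\Theta$, then (A) holds and $G$ displays $\Theta$. So let $R$ be located at $\rho$, and in (B) let $R'$ be located at $\rho'$. In (B), $G$ displays $\tr{T_1,1,1}$, because $u$ is thick in both regions.

All further light subgraphs are built as follows. Start from $V(P)$ and discard the pendant edge at $\rho$, if any. In (B) discard also $u$ and the pendant edge at $\rho'$, if any. Then drop some terminals and add some interior vertices of $R$, and in (B) of $R'$. The added vertices have no neighbors outside their regions. So the resulting induced subgraph is determined by its parts in these regions, and it is light as soon as its part in $R$ is light.

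\begin{case}
$\rho$ is an inner vertex of a link, say the first.
\end{case}

Let $c,c'$ be the types of the other two links.

\begin{subcase}
(A) holds.
\end{subcase}

Let $x_1,x_2$ be the terminals of $R$, with $x_1$ on the side of $a$. If the first link has length at least 3, we may assume by symmetry that $\rho$ is not adjacent to $b$. Dropping $x_2$ and adding a vertex of $A(x_1)$ shows that $G$ displays $C^+(c,c')$.

So let the first link have type $T$. If a terminal is thick, keep it with two adjacent interior neighbors and drop the other terminal. This gives $C(c,c';T_1)$. Now let both be thin. If they are adjacent, Lemma~\ref{thin}$(iii)$ gives $\Theta(T,c,c')$. Otherwise assume $|A(x_1)|\ge|A(x_2)|$ and take $w\in A(x_1)$. By Lemma~\ref{thin}, $\{x_1,x_2,w\}$ contains no heavy pair. We obtain $\Theta(3,c,c')$ if $w$ is adjacent to $x_2$, and $C^+(c,c')$ if not.

\begin{subcase}
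(B) holds and $\rho'\notin\{a,b\}$.
\end{subcase}

In each of $R$ and $R'$, add an interior neighbor of the terminal other than $u$. This replaces the edge $\rho\rho'$ by pendant edges at $\rho$ and $\rho'$, so $G$ displays $C^+(c,c')$.

\begin{subcase}
(B) holds and $\rho'\in\{a,b\}$, say $\rho'=b$.
\end{subcase}

Add an interior neighbor of the terminal of $R$ other than $u$. The first link becomes a path of length at least 2 attached at $a$. Let $x,x'$ be the terminals of $R'$ on the links of types $c,c'$. Both are thick in $R'$. If $c\in\{T,3\}$, keep $x$ with two adjacent interior neighbors and drop $x'$. Then O5 or O6 occurs. So by symmetry let $c=k\ge4$ and $c'=\ell\ge4$.

Let $q_0q_1\cdots q_s$ be a shortest $(x,x')$-path with inner vertices interior to $R'$. Let $y\ne q_1$ be an interior neighbor of $x$ in $R'$. By Lemmas~\ref{count}$(i)$ and \ref{tworegions}$(i)$, $y$ is adjacent to $q_1$. By the choice of the path, $y$ is not on it and has no neighbor $q_j$ with $j\ge3$. Add the path and $y$. If $s\geq2$ and $y$ is adjacent to $q_2$, then $G$ displays $C^=(k,\ell+s-2)$, and O4 occurs. Otherwise $G$ displays $C^+(k,\ell+s-1)$.

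\begin{case}
$\rho\in\{a,b\}$, say $\rho=b$.
\end{case}

Let $x_i$ be the terminal of $R$ on the $i$th link. Each link will be turned into an arm rooted at $a$. Dropping its terminal always yields at least the arm $2$, except possibly for the link containing $u$, which we treat first. We distinguish three kinds of links.

In (B), let the link containing $u$ have length $\ell$. The terminal of $R'$ other than $u$ is thick, so this link yields the arm $F_{\ell-1}$ without using any vertex of $R$. If $\ell=4$, then O6 occurs, so assume $\ell\ne4$. If $\ell\le3$, call the link \emph{broken}. It yields $T_1$ if its type is $T$, and $F_2\supset3$ if its type is $3$.

Call a link \emph{long} if it has length at least 4. A long link yields the arm $3$ without using $R$. It yields the arm $5$ using either no vertex of $R$, or its terminal and one interior neighbor. From now on we assign type $3$ to the long links.

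The remaining links, and their terminals, are \emph{short}. For $c\in\{T,3\}$ define the arm $c^{(j)}$ by $T^{(j)}=T_j$ and $3^{(j)}=j+2$. A short link of type $c$ yields $c^{(0)}=2$ if its terminal is dropped. It yields $c^{(j)}$ if its terminal is an end of a $j$-vertex path that forms a component of the chosen part of $R$. Note that a broken or long link of type $c$ yields $c^{(1)}$ without using $R$.

If a short terminal is thick, then O5 or O6 occurs. So assume that all short terminals are thin. If two of them are adjacent, they have a common interior neighbor, and O2 occurs. So assume that they are pairwise nonadjacent. By Lemma~\ref{thin}$(i)$, no two of them form a heavy pair.

\begin{claim}\label{dich}
Let $x$ be a short terminal and $w\in A(x)$. Then one of the following holds.
\begin{itemize}
\item[$(i)$] $w$ forms a heavy pair with no short terminal.
\item[$(ii)$] There are a short terminal $x^*$ with $|A(x^*)|>|A(x)|$ and a vertex $w'\in A(x^*)$ such that $xww'$ is an induced path. Moreover, neither $w$ nor $w'$ forms a heavy pair with a short terminal $x'$ satisfying $|A(x')|\le|A(x)|$.
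\end{itemize}
\end{claim}

\begin{proof}
Suppose $\{w,x^*\}$ is a heavy pair. By Lemma~\ref{count}$(iii)$ there is a vertex $w'\in A(w)\cap A(x^*)$, and $w'\notin A(x)$ because $x$ is thin. The other assertions follow from Lemma~\ref{thin}$(ii)$, applied to $w\in A(x)$ and to $w'\in A(x^*)$.
\end{proof}

\begin{subcase}
Two short terminals have a common neighbor in $I$.
\end{subcase}

Let $w\in A(x_1)\cap A(x_2)$ with $x_1,x_2$ short. If possible, choose these so that the third link has type $T$.

Suppose that $x_3$ is short. Then $w$ is not adjacent to $x_3$, since otherwise $\{w,x_1,x_2,x_3\}$ would induce a light claw. Nor is $\{w,x_3\}$ a heavy pair. If it were, take $w'\in A(w)\cap A(x_3)$. As $x_1,x_2$ are thin, $w'$ is adjacent to neither. By Lemma~\ref{thin}$(ii)$, $|A(x_3)|$ exceeds $|A(x_1)|$ and $|A(x_2)|$, and so $w'$ forms a heavy pair with neither. Then $\{w,x_1,x_2,w'\}$ would induce a light claw.

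Hence, whatever the kind of the third link, we may close the first two links into a cycle with the new edge $w$ and keep the arm $c_3^{(1)}$ at $a$.

If $c_3=T$, the displayed graph contains $C(c_1,\ell+1;T_1)$, where $\ell$ is the length of the second link, and O3 occurs. Let $c_3=3$. If $c_1=3$ or $c_2=3$, then O11 occurs. So let $c_1=c_2=T$. Now $G$ displays $U(3)$. If the third link is broken, then O12 occurs, and if it is long, then O18 occurs. If it is short, our choice shows that $A(x_3)$ is disjoint from $A(x_1)\cup A(x_2)$. Claim~\ref{dich} for $x_3$ then gives $\tr{T_1,T_1,4}$ or $\tr{2,2,5}$, so O17 or O18 occurs.

\begin{subcase}\label{last}
The sets $A(x)$ of the short terminals are pairwise disjoint.
\end{subcase}

Number the links so that the short ones come first, in nonincreasing order of $|A(x_i)|$, then the long ones, and then the broken one if it exists. We claim that $G$ displays
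\begin{itemize}
\item[(a)] $\tr{c_1^{(2)},c_2^{(1)},c_3^{(1)}}$;
\item[(b)] $\tr{c_1^{(1)},c_2^{(2)},c_3^{(1)}}$ or $\tr{2,c_2^{(3)},c_3^{(1)}}$;
\item[(c)] $\tr{c_1^{(1)},c_2^{(1)},c_3^{(2)}}$ or $\tr{2,2,c_3^{(3)}}$, provided the third link is not broken.
\end{itemize}
These statements concern the links $i=1,2,3$ in turn. Suppose link $i$ is short, and apply Claim~\ref{dich} to $x_i$. In outcome $(i)$, keep $w$ and all short terminals. In outcome $(ii)$, which is impossible for $i=1$, keep $w$, $w'$ and the short terminals $x_j$ with $j\ge i$. If link $i$ is long, use its arm $5$ and drop all short terminals; no later link is short. This proves (a)--(c).

If $(c_1,c_2,c_3)=(T,T,3)$ and the third link is broken, we can use $F_2$ as the third arm in (a), and O10 occurs. The following table covers all other possibilities.
\begin{center}
\begin{tabular}{llll}
\hline
$c_1c_2c_3$ & from (a) & also displayed & obstruction\\
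\hline
$333$ & $\tr{4,3,3}$ & & O7\\
$TTT$ & $\tr{T_2,T_1,T_1}$ & & O8\\
$33T$, $3T3$ & $\tr{4,3,T_1}$ & & O9\\
$T33$ & $\tr{T_2,3,3}$ & (b): $\tr{T_1,4,3}$ or $\tr{2,5,3}$ & O9 or O14\\
$3TT$ & $\tr{4,T_1,T_1}$ & (b): $\tr{3,T_2,T_1}$ or $\tr{2,T_3,T_1}$ & O13 or O15\\
$T3T$ & $\tr{T_2,3,T_1}$ & (b): $\tr{T_1,4,T_1}$ or $\tr{2,5,T_1}$ & O13 or O16\\
$TT3$ & $\tr{T_2,T_1,3}$ & (c): $\tr{T_1,T_1,4}$ or $\tr{2,2,5}$ & O13 or O16\\
\hline
\end{tabular}
\end{center}
Thus an obstruction occurs in every case. \qed

\section{Proof of Theorem \ref{models}}

Fix an obstruction $\mathcal O$, and take the graph $\Theta$ from its row in Table~\ref{data}. For O1--O4, let $\rho$ be the middle vertex of the first link, and put $x_1=\rho a$ and $x_2=\rho b$. In the other rows let $\rho=b$, and let $x_i$ be the edge of the $i$th link at $b$. As before, the non-pendant edges at a vertex are called its terminals. The table declares some terminals \emph{full}, and lists some sets $\sigma$ of indices, writing $12$ for $\{1,2\}$ and so on.

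\begin{table}[ht]
\centering\small
\begin{tabular}{lllll|lllll}
\hline
 & $\Theta$ & full & large & small & & $\Theta$ & full & large & small\\
\hline
O1 & $\Theta(T,c_2,c_3)$ & -- & 12 & -- & O10$^*$ & $\Theta(3,T,T)$ & $x_1$ & 2, 3 & --\\
O2 & $\Theta(T,c,c')$ & -- & 1, 2 & -- & O11 & $\Theta(c,3,3)$ & -- & 12, 13 & --\\
O3 & $\Theta(T,c,c')$ & $x_1$ & 2 & -- & O12$^*$ & $\Theta(3,T,T)$ & $x_1$ & 23 & --\\
O4$^*$ & $\Theta(T,k,\ell)$ & $x_2$ & 1 & -- & O13 & $\Theta(3,T,T)$ & -- & 1, 2, 3 & --\\
O5 & $\Theta(T,T,T)$ & all & -- & -- & O14 & $\Theta(T,3,3)$ & -- & 1 & 2, 3\\
O6 & $\Theta(3,3,3)$ & all & -- & -- & O15 & $\Theta(3,T,T)$ & -- & 1 & 2, 3\\
O7 & $\Theta(3,3,3)$ & -- & 1, 2, 3 & -- & O16 & $\Theta(3,T,T)$ & -- & 2, 3 & 1\\
O8 & $\Theta(T,T,T)$ & -- & 1, 2, 3 & -- & O17 & $\Theta(3,T,T)$ & -- & 1, 23 & --\\
O9$^*$ & $\Theta(T,3,3)$ & $x_1$ & 2, 3 & -- & O18 & $\Theta(3,T,T)$ & -- & 23 & 1\\
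\hline
\end{tabular}
\caption{Data for the construction.}\label{data}
\end{table}

For any integer $m\ge|E(\Theta)|$, we modify $L(\Theta)$ to a graph $G$ in four steps.
\begin{enumerate}
\item Delete the vertex that represents the pendant edge at $\rho$, if there is one. Delete all edges between terminals at $\rho$, except that $x_1x_2$ is kept in O1 when $c_1=T$.
\item Add a clique $K$ of size $100m$. For each listed $\sigma$ add an independent set $M_\sigma$, called a \emph{cell}, of size $10m$ if it is listed as large and $3m$ if it is listed as small. Let $M$ be the union of the cells.
\item Join $K$ to $M$, each small cell to each large cell, $M_\sigma$ to each $x_i$ with $i\in\sigma$, and each full terminal to $K\cup M$.
\item In the starred rows, let $u$ be the full terminal and $\rho'$ its end other than $\rho$. Carry out step 1 at $\rho'$, and join all terminals at $\rho'$ to a new clique $K'$ of size $m$.
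\end{enumerate}

The graph $G$ is 2-connected, since cliques of $L(\Theta)$ have been replaced by 2-connected graphs containing their terminals. It is a spanning subgraph of $L(\Theta')$, where $\Theta'$ is $\Theta$ with further pendant edges at $\rho$ and $\rho'$. Every nontrivial closed trail of $\Theta'$ is a cycle through two links, and some edge of the third link has no end on it. By the theorem of Harary and Nash-Williams \cite{HN}, $L(\Theta')$ is not Hamiltonian, so neither is $G$.

We have $n\le|K|+|M|+2m$ and $|M|\le30m$, and the small cells have at most $6m$ vertices in total. Every terminal at $\rho$ has degree at least $3m$. It follows that two nonadjacent vertices form a heavy pair whenever
\begin{itemize}
\item[(H1)] both lie in $K\cup M$;
\item[(H2)] one is a terminal at $\rho$, and the other is a full terminal or lies in $K$;
\item[(H3)] one lies in a small cell, and the other is a terminal joined to a large cell; or
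\item[(H4)] one is $u$, and the other is a terminal at $\rho'$.
\end{itemize}
Indeed, the degree sums are at least $200m$, $|K|+|M|+3m-1$, $|K|+|M|+4m$ and $|K|+|M|+2m$, respectively.

\begin{claim}
$G$ is claw-heavy.
\end{claim}

\begin{proof}
A claw with two leaves in $K\cup M$ contains a heavy pair by (H1). This covers all claws centered at a terminal at $\rho$. Any other claw centered in $K\cup M$ has two terminals as leaves. If one of its leaves is full, (H2) applies. If not, the center lies in a large cell $M_\sigma$ with $|\sigma|=2$ and the third leaf lies in $K$ or a small cell, so (H2) or (H3) applies. A claw centered in $K'$ has three terminals at $\rho'$ as leaves, and (H4) applies. The neighborhood of every other vertex is a union of at most two cliques.
\end{proof}

Now let $H$ be a connected $K_4$-free light induced subgraph of $G$. We may assume that $H$ is not complete, because all the graphs $L(F)$ contain a triangle. By (H1), $H$ meets $K\cup M$ in a clique. If it meets $K\cup M$ at all, it contains a terminal at $\rho$. Similarly, if it meets $K'$, it contains a terminal at $\rho'$, and hence at most two vertices of $K'$.

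If $u\in V(H)$, then by (H2) and (H4) $H$ contains no other terminal at $\rho$ or $\rho'$. So $H$ is an induced subgraph of the hourglass. This suffices, since each starred obstruction has a member containing $\tr{T_1,1,1}$.

Otherwise, by (H1)--(H3), the vertices of $H$ that are terminals at $\rho$ or lie in $K\cup M$ are contained in a set of one of the following forms:
\begin{itemize}
\item[(a)] one full terminal other than $u$, and two adjacent vertices of $K\cup M$;
\item[(b)] all terminals at $\rho$ that are not full, and one vertex of a large cell;
\item[(c)] all terminals joined to small cells, one vertex of a small cell, and one vertex of a large cell.
\end{itemize}
Add to such a set all surviving vertices of $L(\Theta)$ that are not terminals at $\rho$, and in the starred rows two vertices of $K'$. The result induces a line graph $L(F)$, and $F$ can be read from Table~\ref{data}.
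\begin{itemize}
\item In O5 and O6, form (a) gives the member of $\mathcal O$.
\item In O3, form (a) gives $C(c,c';T_1)$, and form (b) gives its subgraph $C(c,c';2)$.
\item In O14, O15, O16 and O18, form (b) gives the first member of $\mathcal O$ and form (c) the second.
\item In all other rows only form (b) arises, and each choice of the cell gives a member of $\mathcal O$.
\end{itemize}
So $H$ is an induced subgraph of $L(F)$ for some $F\in\mathcal O$. \qed

\section{Proofs of Theorems \ref{families} and \ref{triples}}

The graph $K_{2,3}$ is 2-connected and non-Hamiltonian, and its two vertices of degree 3 form a heavy pair. Its only connected light induced subgraphs of order at least 3 are therefore $P_3$ and the claw. So in both theorems $\mathcal H$ must contain the claw. The rest of Theorem~\ref{families} is immediate from Theorems~\ref{structure} and \ref{models}.

We turn to Theorem~\ref{triples}. Connected induced subgraphs of $L(F)$ correspond to connected subgraphs of $F$. By Whitney's theorem, a connected line graph has at most one connected triangle-free simple root. So we identify $X$ and $Y$ with their roots when these exist, and write $\subset$ for subgraph containment of roots. In this notation $N=\tr{2,2,2}$ and $W=\tr{1,2,3}$, while $P_6$ is the path with six edges.

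\medskip\noindent\emph{Sufficiency.}
Inspection of Table~\ref{obs} shows the following.
\begin{enumerate}
\item Each obstruction has a member containing $\tr{2,2,3}$, except $\{\Theta(T,T,T)\}$ and $\{C(T,T;T_1)\}$. These two graphs contain $C(T,T;2)$.
\item Each obstruction has a member containing $\tr{1,1,4}$, except $\{\Theta(T,T,T)\}$ and $\{\Theta(3,T,T)\}$. These two graphs also contain $C(T,T;2)$. (The center of $\tr{1,1,4}$ is $b$ in O2, a vertex with two pendant edges in O3, O5, O8, O10 and O12, and $a$ or the root elsewhere.)
\item Each obstruction has a member containing $\tr{T_1,2,2}$ or $\tr{1,2,4}$, centered at $a$ or the root.
\item Each obstruction has a member containing a path with six edges, except O5 and O8. These two trees contain both $\tr{T_2,2,2}$ and $\tr{T_2,T_1,1}$.
\end{enumerate}
Moreover, $N$ and $W$ lie in both $\tr{2,2,3}$ and $C(T,T;2)$. Sufficiency now follows from Theorem~\ref{structure}.

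\medskip\noindent\emph{Necessity.}
Assume that every 2-connected $\{K_{1,3},X,Y\}$-heavy graph is Hamiltonian, and that neither $X$ nor $Y$ lies in $N$ or $W$. Write $\Theta_T=\Theta(T,T,T)$ and $\Theta_3=\Theta(3,3,3)$. We need two facts about their subtrees.
\begin{itemize}
\item[(F1)] A subtree of $\Theta_T$ either lies in $\tr{2,2,2}$ or $\tr{1,3,3}$, or has two adjacent vertices of degree 3 and lies in $\tr{T_1,2,2}$.
\item[(F2)] A subtree of $\Theta_3$ with at most one vertex of degree 3 either lies in $\tr{2,2,3}$ or $\tr{1,2,4}$, or is a path with seven edges.
\end{itemize}
For (F1), note that two nonadjacent vertices of degree 3 in a subgraph of $\Theta_T$ would lie on a 4-cycle. For (F2), note that at most one leg of a tree centered at $a$ can reach $b$.

All cycles of $\Theta_T$ have length 4, and all cycles of $\Theta_3$ have length 6. The two vertices of degree 3 in $\Theta_3$ are at distance 3. Hence (F1) and (F2) show that a connected common subgraph of $\Theta_T$ and $\Theta_3$ lies in $N$ or $W$, or is $P_6$.

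Suppose first that $Y$ contains $K_4$. The graphs $L(\Theta_T)$ and $L(\Theta_3)$ are $K_4$-free and claw-free, so both contain $X$, and thus $X=P_6$. Now take $L(\Theta_T)$, delete the edges between the three terminals at $b$, and identify these terminals with three vertices in one part of $K_{6,6,6}$. The resulting graph has order 24 and is 2-connected and $K_4$-free. It is non-Hamiltonian for the same reason as in Section~4. Any two nonadjacent vertices of the $K_{6,6,6}$ form a heavy pair. So the graph is claw-heavy, and its connected light induced subgraphs lie in $L(\tr{T_F,2,2})$, which has no induced $P_6$. This is a contradiction.

Hence $X$ and $Y$ are $K_4$-free, and Theorem~\ref{families} applies. Write $\Lambda=\tr{T_F,2,2}$. The longest paths in $\Lambda$ and in $\tr{T_2,T_1,T_1}$ have five edges.

\setcounter{case}{0}
\begin{case}
One of $X,Y$ is $P_6$, say $X$.
\end{case}

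By O5 and O8, $Y$ lies in both $\Lambda$ and $\tr{T_2,T_1,T_1}$. Deleting a leaf of $\Lambda$ gives $\tr{T_2,2,2}$, $\tr{T_2,T_1,1}$ or $\tr{F_2,2,2}$. The third tree does not lie in $\tr{T_2,T_1,T_1}$, so neither does $\Lambda$. Each proper subtree of the third tree lies in one of the first two. So $Y$ is an induced subgraph of $J_1$ or $J_2$.

\begin{case}
Neither $X$ nor $Y$ is $P_6$.
\end{case}

By O1 we may assume that $X\subset\Theta_T$ and $Y\subset\Theta_3$.

Suppose $Y\subset\Lambda$. The vertices of degree 3 in $\Lambda$ are within distance 2 of each other, so $Y$ has at most one. By (F2), $Y$ is $\tr{2,2,3}$ or $\tr{1,1,4}$. The first of these does not lie in $C(T,T;T_1)$, and the second does not lie in $\Theta(3,T,T)$. So by O3 or O1, $X$ lies in one of these two graphs, and therefore has no subgraph $K_{2,3}$. Thus $X$ omits a non-pendant edge of $\Theta_T$, which means that $X\subset C(T,T;2)$. We obtain the pair $(E,N_{1,1,2})$ or $(E,Z_3)$.

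Suppose $Y\not\subset\Lambda$. Then $X\subset\Lambda$ by O5. By (F1), $X$ has two adjacent vertices of degree 3 and lies in $\tr{T_1,2,2}$. By O6 and O7, $Y$ then lies in both $\tr{F_3,2,2}$ and $\tr{4,3,3}$. So $Y$ has at most one vertex of degree 3 and no path with seven edges. Since $\tr{2,2,3}\subset\Lambda$, (F2) gives $Y\subset\tr{1,2,4}$. We obtain the pair $(H_{1,1},N_{0,1,3})$. \qed

\medskip
Finally, we show that Theorem~\ref{families} is false without its hypothesis on $K_4$.

\begin{proposition}\label{kfour}
Let $\mathcal H$ consist of all connected graphs that are not induced subgraphs of $N_{2,2,3}$. Then every 2-connected $\mathcal H$-heavy graph is Hamiltonian, although condition $(ii)$ of Theorem~\ref{families} fails for O7.
\end{proposition}

\begin{proof}
A counterexample $G$ is claw-heavy and $K_4$-free, and every connected graph that it displays has its line graph inside $L(\tr{4,3,3})$. So no obstruction other than O7 occurs, and the argument of Section~3 ends in Case~\ref{last} with types $3,3,3$. No link is long or broken, since $G$ displays neither $\tr{5,2,2}$ nor $\tr{F_2,2,2}$. Put $A_i=A(x_i)$ and $\alpha=|A_3|=\min_i|A_i|$.

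If $w\in A_i$ and $v\in A(w)$, then $\{x_i,v\}$ is a heavy pair, for otherwise $x_iwv$ would give $\tr{5,2,2}$. An edge between $A_i$ and $A_j$ would thus give both $|A_i|>|A_j|$ and $|A_j|>|A_i|$, by Lemma~\ref{thin}$(ii)$. Hence $A_1\cup A_2\cup A_3$ is independent. By Lemma~\ref{count}$(iii)$, none of its vertices forms a heavy pair with a terminal.

Take $w_1\in A_1$ and $w_3\in A_3$. They form a heavy pair, since $G$ does not display $\tr{4,2,4}$. Therefore $|A(w_3)|\ge|I|-|A(w_1)|\ge3\alpha$. Each $v\in A(w_3)$ forms a heavy pair with $x_3$, so $|I\setminus A(v)|<\alpha$. We can now choose a triangle in $A(w_3)$ greedily. With $w_3$ it forms a $K_4$, a contradiction.
\end{proof}

\end{document}
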